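\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\nb}{\nabla}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
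\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Triviality of focusing Gibbs measures]
{Triviality of focusing Gibbs measures in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuum limits of the Gibbs measures for discrete nonlinear Schr\"odinger equations on the two- and three-dimensional tori. The interaction is an arbitrary focusing one, that is, an arbitrary convex function of $|u|^2$. The nonlinearity, the $L^2$-cutoff, the mass counterterm, and the field strength renormalization may all depend on the mesh size. We prove that every limit with the regularity of the Gaussian free field is non-interacting: it is a mixture of the zero field and of free fields conditioned on their Wick mass. In particular, no renormalization of the discrete focusing $\Phi^4_3$-model has an interacting limit of this regularity, as expected by Greco, Li, Liang, Oh, and Wang. The same holds for mass-subcritical, saturable, and logarithmic nonlinearities.
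\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Focusing Gibbs measures and their continuum limits}

Let $\Lambda=(\Z/N\Z)^d$. We consider the probability measures on $\CC^\Lambda$ given by
\begin{align}
d\rho_N(u)=Z_N^{-1}\chi_N(\|u\|^2)\exp\Big(-\|\nb u\|^2+\sum_{x\in\Lambda}G_N(|u_x|^2)\Big)du.
\label{Gibbs}
\end{align}
Here $\|u\|^2=\sum_x|u_x|^2$ is the mass, $\|\nb u\|^2$ is the sum of $|u_x-u_y|^2$ over the edges of $\Lambda$, and $\chi_N\ge0$ is any weight for which $0<Z_N<\infty$. For smooth $G_N$, the measure $\rho_N$ is invariant under the discrete nonlinear Schr\"odinger equation
\[
i\partial_tu+\Delta u+G_N'(|u|^2)u=0.
\]
The interaction is called \emph{focusing} if $G_N:[0,\infty)\to\R$ is continuous and convex. The standard examples are $\ld s^{p/2}$ with $p>2$, the saturable interaction $\ld(s-\log(1+s))$, and $\ld s\log s$, where $\ld\ge0$. A mass counterterm adds a linear function to $G_N$, which preserves convexity. The question addressed in this paper is whether some choice of $G_N$ and $\chi_N$ produces an interacting field on $\T^d=(\R/\Z)^d$ as $N\to\infty$.

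In one dimension, interacting focusing measures exist. For the power nonlinearity with an $L^2$-cutoff, they were introduced by Lebowitz, Rose, and Speer \cite{LRS}. They are normalizable for $p<6$, and for $p=6$ up to and including the mass of the ground state \cite{LRS,Bo94,OST}. In dimensions two and three, concave $G_N$ lead to the interacting $\Phi^4_d$-measures; see \cite{Simon,BFS}.

The known results for focusing local interactions in these dimensions are negative, and they concern particular nonlinearities and renormalizations. Brydges and Slade \cite{BS} showed that the focusing $\Phi^4_2$-measure with a Wick-ordered $L^2$-cutoff is not normalizable; see also \cite{OSeT}. Greco, Oh, Tao, and Tolomeo \cite{GOTT} let the quartic coupling tend to zero. They obtained a Gaussian limit (with the cutoff) for weak coupling, and the failure of convergence in total variation for strong coupling. See \cite{GW} for an analogue with a harmonic potential.

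For $d\ge3$, Chatterjee and Kirkpatrick \cite{CK} computed the free energy of the unrenormalized discrete quartic model, and Krishnan and Ray \cite{KR} studied local limits of the discrete model at the lattice scale. The continuum limit is listed as an open problem in \cite{CK}. Greco, Li, Liang, Oh, and Wang \cite{GLLOW} found the exact divergence rate of frequency-truncated focusing partition functions. In \cite[Remark 1.1\,(ii)]{GLLOW}, they predicted that renormalization cannot give the discrete focusing $\Phi^4_3$-model a reasonable continuum limit.

The divergence of a partition function does not decide such a question. The measures $\rho_N$ are always normalized, and an interacting limit may be singular with respect to the free field, as the $\Phi^4_3$-measure is. Moreover, the usual instability argument relies on the mass-(super)critical growth of the nonlinearity. It does not apply to mass-subcritical powers, and a saturable model can be stable with no cutoff at all.

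\subsection{Main results}

We show that the sign of the interaction alone excludes an interacting limit. Given $u\in\CC^\Lambda$, set
\begin{align}
\ft u(k)=N^{-\frac{d+2}2}\sum_{x\in\Lambda}u_xe^{-2\pi ik\cdot x/N},
\qquad
\phi_N(x)=\sum_{k\in\Z^d\cap(-\frac N2,\frac N2]^d}\ft u(k)e^{2\pi ik\cdot x}.
\label{phi}
\end{align}
Thus $\phi_N(x/N)=N^{(d-2)/2}u_x$, which is the scaling of the free field. We also allow a field strength renormalization, and study $a_N\phi_N$ with $a_N\ge1$.

Let $\nu$ be the complex Gaussian free field on $\T^d$ with covariance $(1-\Delta)^{-1}$. It is supported on the H\"older--Besov space $\cC^{-\alpha}=B^{-\alpha}_{\infty,\infty}(\T^d)$ for any $\alpha>\frac{d-2}2$, as is the $\Phi^4_d$-measure. For $d=2,3$ and $M\in\R$, let $\nu_M$ be $\nu$ conditioned on the Wick mass $\int_{\T^d}:\!|\phi|^2\!:dx=M$; see \eqref{nuM} for a formula. This is the continuum spherical model. We set $\nu_{-\infty}=\delta_0$.

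\begin{theorem}[triviality]\label{THM}
There exists $\eps>0$ such that the following holds for $d\in\{2,3\}$ and $\alpha=\frac{d-2}2+\eps$. Let $G_N$ be any continuous convex functions, $\chi_N$ any weights, and $a_N\ge1$. Suppose that, along some sequence $N\to\infty$, the norms $\|a_N\phi_N\|_{\cC^{-\alpha}}$ are tight under $\rho_N$, the fields $a_N\phi_N$ converge in law to a random distribution $\phi$, and $a_N\to a_\infty\in[1,\infty]$.
\begin{itemize}
\item[(i)] If $a_\infty=\infty$, then $\phi=0$ almost surely.
\item[(ii)] If $a_\infty<\infty$, then there is a probability measure $\mathsf P$ on $[-\infty,\infty)$ such that
\[
\Law(\phi/a_\infty)=\int\nu_M\,d\mathsf P(M).
\]
\end{itemize}
\end{theorem}

In other words, the interaction can influence the limit only through the distribution of the Wick mass. There is no assumption on the size, growth, or smoothness of $G_N$, or on the size of the mass. The theorem applies in particular to any limit in law in $\cC^{-\alpha'}$ with $\alpha'\le\alpha$.

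\begin{corollary}[focusing $\Phi^4_d$-model]\label{COR}
Let $d\in\{2,3\}$. Consider the discretization with mesh size $1/N$ of
\[
Z^{-1}\chi_N\Big(\int|\phi|^2\Big)\exp\Big(-z_N\int|\nb\phi|^2+\ld_N\int|\phi|^4+c_N\int|\phi|^2\Big)d\phi,
\]
where $z_N\in(0,1]$, $\ld_N\ge0$, and $c_N\in\R$ are arbitrary. Then every subsequential limit in law in $\cC^{-\alpha}$ is, after multiplying the field by a constant, a mixture of the measures $\nu_M$, $M\in[-\infty,\infty)$. If $d=3$ and $\ld_N\ge N^{-1/4}$, the only possible limit is $\phi=0$.
\end{corollary}

This confirms the prediction of \cite{GLLOW} in the topology in which the defocusing model converges.

\begin{remark}
(i) Some regularity assumption is necessary. If $G_N=0$, $\chi_N(m)=e^{-m}$, and $a_N=N$, then the limit is white noise. We do not classify limits that exist only in weaker topologies, and we have not optimized $\eps$. We also do not treat $d\ge4$ or regularization by frequency truncation.

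(ii) It is essential that the interaction be a local function of $|u|^2$. Interacting focusing measures of Hartree type exist \cite{Bo97}, and so does the real-valued $\Phi^3_3$-measure at weak coupling \cite{OOT}.
\end{remark}

We now describe the proof. We condition on the mass and subtract from $G_N$ its tangent at a level $S$ that $|u_x|^2$ does not exceed. By convexity, what remains is an attractive pinning potential. We denote its strength by $\kk$.

In Section \ref{SEC:3}, we show that the low modes vanish if $\kk\ge S^{13}N^{-4/d}$. This is the non-perturbative step. Williamson's representation of convex functions \cite{Wi} expresses the Gibbs weight as a mixture of strongly log-concave weights, indexed by a random set of marked sites. The marks make it expensive to keep mass in a low mode. The same mass can be stored more cheaply in a small box without marks. The expansion into marked sites and its comparison with a Bernoulli measure come from the theory of pinned interfaces; see \cite{BV} and the references therein. The empty box is the strategy of Donsker and Varadhan \cite{DV}. Here these ideas must be made to work at fixed mass, and the Pr\'ekopa--Leindler inequality supplies the required spare mass.

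For smaller $\kk$, we prove that the interaction is asymptotically invariant under unitary rotations of finitely many Fourier modes. This property characterizes the mixtures of the $\nu_M$. For $d=3$, we use a martingale indexed by the scale, in the spirit of \cite{BG}. For $d=2$, we reduce the problem to a quartic one with polylogarithmically many modes. A concentrated test profile, as in \cite{LRS,OSeT,GLLOW}, shows that either the low modes vanish or the effective coupling is $O(1/\log\log N)$. Nelson's estimate then completes the proof.

\section{Notations and preliminary lemmas}

\subsection{Notations}

We write $V=N^d$, $\ell=\log N$, and $A=\log\log\log N$. We always take $N$ large and often omit it from the notation. As usual, $X\les Y$ means $X\le CY$, and $X\sim Y$ means $X\les Y\les X$. We write $X\lea Y$ if $X\le N^{C\eps}Y$ with an absolute constant $C$. Only finitely many such constants occur, and $\eps$ is chosen small in terms of them. ``With high probability'' means with probability tending to one.

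Lebesgue measure on $\CC$ is normalized so that $\int g(|y|^2)dy=\int_0^\infty g(s)ds$. From \eqref{phi},
\[
\|u\|^2=N^2\sum_k|\ft u(k)|^2,\qquad \|\nb u\|^2=\sum_ke_k|\ft u(k)|^2,
\]
where $e_k\sim|k|^2$, and $e_k\to4\pi^2|k|^2$ for fixed $k$. Let $\Pi_K$ be the projection onto the modes $|k|_\infty\le K$. Set $J=8d$ and $P=1+\Delta/J$. Then $P$ is a Markov operator with $\frac12\le P\le1$. We have
\begin{align}
\|\Pi_K\phi_N\|_\infty&\les K^{\alpha+\eps}\|\phi_N\|_{\cC^{-\alpha}},&&K\ge1,\label{B1}\\
\|P^nu\|_\infty&\les N^\eps(1+n)^{-\frac{d-2}4}\|\phi_N\|_{\cC^{-\alpha}},&&0\le n\le N^2.\label{B2}
\end{align}
Both bounds follow by summing over dyadic blocks. Indeed, $\Pi_K$ has norm $O(\log^d(2K))$ on $L^\infty$, and the standard multiplier estimate shows that $P^n$ has norm $O((1+nL^2/N^2)^{-1})$ on the block of frequency $L\les N$.

We use the following facts about a log-concave probability density $h$ on $\R$ with mean $t_0$ and standard deviation $s$; see \cite[Section 5]{LV}:
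\begin{align}
h\le s^{-1},\qquad h(t)\ge cs^{-1}\ \text{ for }|t-t_0|\le cs.
\label{LC}
\end{align}
Sums of independent exponential variables have log-concave densities. This applies to the mass of any set of modes of a centered, translation-invariant Gaussian field whose modes are independent and rotation invariant.

\subsection{Ensembles with fixed mass}

For $f:[0,\infty)\to(0,\infty)$, $m>0$, and $E\subset\CC^\Lambda$, set
\[
\cZ_f(m;E)=\int_Ee^{-\|\nb u\|^2}\prod_xf(|u_x|^2)\,\delta(\|u\|^2-m)\,du,
\qquad
\rho^m_f(E)=\frac{\cZ_f(m;E)}{\cZ_f(m)},
\]
where $\cZ_f(m)=\cZ_f(m;\CC^\Lambda)$. Then $\rho_N$ is a mixture of the measures $\rho^m:=\rho^m_{\exp G}$.

Given $S\ge1$, let $G'(S)$ be the right derivative of $G$ at $S$, and define
\[
W_S(s)=\big(G(s)-G(S)-G'(S)(s-S)\big)\ind_{\{s\le S\}},\qquad f_S=e^{W_S},\qquad \kk=\int_0^\infty(f_S-1)ds.
\]
The functions $W_S$ and $f_S-1$ are convex, non-increasing, and zero on $[S,\infty)$. With $\pi(dr)=rf_S''(dr)$, which is a positive measure on $(0,S]$, we thus have
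\begin{align}
f_S(s)=1+\int\Big(1-\frac sr\Big)_+\pi(dr),\qquad \kk=\frac12\int r\,\pi(dr).
\label{Will}
\end{align}

\begin{lemma}\label{LEM:trunc}
If $E\subset\{\|u\|_\infty^2\le S\}$, then $\rho^m(E)\le\rho^m_{f_S}(E)$. In particular, if $\|u\|_\infty^2\le S$ with high probability under $\rho^m$, then $\rho^m-\rho^m_{f_S}\to0$ in total variation.
\end{lemma}

\begin{proof}
Subtracting the tangent at $S$ from $G$ does not change $\rho^m$. The resulting function is at least $W_S$, with equality on $[0,S]$.
\end{proof}

\begin{lemma}\label{LEM:ball}
Let $f$ be non-increasing and $\mu\ge-V/m$. Given $E$, set
$\wt E=\{\sqrt t\,u:u\in E,\ \|u\|^2=m,\ 1-V^{-1}\le t\le1\}$. Then
\[
\cZ_f(m;E)\les\frac Vm\,e^{\mu m}\int_{\wt E}e^{-\|\nb u\|^2-\mu\|u\|^2}\prod_xf(|u_x|^2)\,du.
\]
For $f=1$, the same bound holds on the span of any set of modes.
\end{lemma}

\begin{proof}
Shrinking $u$ increases the weight. Hence $\cZ_f(tm;\sqrt tE)\ge t^{V-1}\cZ_f(m;E)$. Now integrate in $t$.
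\end{proof}

\begin{lemma}\label{LEM:PL}
Let $d\Gamma=e^{-Q(u)}F(u)du$, where $Q$ is a positive Hermitian form and $F$ is even and log-concave. Let $\mathcal K$ be a convex set, $\beta=\inf_{\mathcal K}Q$, and $\eta=\inf_{v\in\mathcal K}\|v\|^2$. Then, for $0<m\le\infty$,
\[
\Gamma(\mathcal K\cap\{\|u\|^2\le m\})\le e^{-\beta}\,\Gamma(\|u\|^2\le m-\eta).
\]
\end{lemma}

\begin{proof}
Let $u\in\mathcal K$ and $u'\in-\mathcal K$ have mass at most $m$. Then $v=\frac12(u-u')\in\mathcal K$. The midpoint of $u$ and $u'$ has mass at most $m-\|v\|^2$. The density of $\Gamma$ at the midpoint is at least $e^{Q(v)}$ times the geometric mean of the densities at $u$ and $u'$. The claim follows from the Pr\'ekopa--Leindler inequality \cite{BL} and the evenness of $\Gamma$.
\end{proof}

\subsection{Reduction to a rotation inequality}

Fix a finite set $I\subset\Z^d$ containing $0$, a unitary map $R$ of $\CC^I$, and a non-negative $\Psi\in C_c(\CC^I)$. We let $R$ act on fields through their modes in $I$. With $a=a_N$, set
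\[
\xi=(a\ft u(k))_{k\in I},\qquad
\cE(\xi)=a^{-2}\sum_{k\in I}4\pi^2|k|^2|\xi_k|^2,\qquad
\cB=\{\|a\phi_N\|_{\cC^{-\alpha}}\le A\}.
\]

\begin{proposition}\label{PROP:rot}
Let $m=m_N$ be a sequence such that $\rho^m(\cB)\to1$. Then
\begin{align}
\E_{\rho^m}\big[\Psi(R\xi)e^{\cE(\xi)-\cE(R\xi)}\big]\le\E_{\rho^m}[\Psi(\xi)]+o(1).
\label{rot}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM}, assuming Proposition \ref{PROP:rot}]
By tightness, $\rho_N(\cB)\to1$. Hence $\rho^m(\cB)\to1$ uniformly on a set of masses whose probability tends to one. Since the proposition applies to every sequence of such masses, \eqref{rot} holds under $\rho_N$.

Let $N\to\infty$. The Radon measure $\mathfrak m=e^{\cE}\Law((\ft\phi(k))_{k\in I})$, with $a=a_\infty$, satisfies $R_\#\mathfrak m\le\mathfrak m$ for every unitary $R$. Applying this to $R^{-1}$ shows that $\mathfrak m$ is unitarily invariant. From now on, take $I=\{|k|_\infty\le K\}$.

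If $a_\infty=\infty$, then $\cE=0$. Hence, for $k\in I$, the conditional mean of $|\ft\phi(k)|^2$ given $\|\Pi_K\phi\|_{L^2}$ is $|I|^{-1}\|\Pi_K\phi\|_{L^2}^2$. By \eqref{B1} and tightness, this tends to $0$ in probability as $K\to\infty$. This proves (i).

For (ii), divide $\phi$ by $a_\infty$. Let $M_K=\|\Pi_K\phi\|_{L^2}^2-\E_\nu\|\Pi_K\phi\|_{L^2}^2$, and let $h_{j,K}$ be the density of $M_K-M_j$ under $\nu$. By unitary invariance, the conditional law of $\Pi_K\phi$ given $M_K=M$ is the same as under $\nu$. Thus the conditional law of $\Pi_j\phi$ has a density proportional to $h_{j,K}(M-M_j)$ with respect to $\nu$.

By Fourier inversion, $h_{j,K}$ converges uniformly as $K\to\infty$ to a continuous log-concave density $h_j$. Since $\sum_{k\ne0}|k|^{-2}=\infty$, the support of $h_j$ is $\R$, and so $h_j>0$. Therefore, if $K\to\infty$ and the conditioned value tends to $M\in\R$, the conditional law of $\Pi_j\phi$ tends to
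\begin{align}
(\Pi_j)_\#\nu_M=\frac{h_j(M-M_j)}{\E_\nu[h_j(M-M_j)]}\,(\Pi_j)_\#\nu.
\label{nuM}
\end{align}

It remains to consider infinite $M$. For fixed $j$ and uniformly in $K>j$, we have $h_{j,K}(0)\ges1$ and $h_{j,K}(t)\les e^{-ct^2}$ for $t<0$. By log-concavity, the slope of $\log h_{j,K}$ tends uniformly to $+\infty$ as $t\to-\infty$. So the conditional law of $\Pi_j\phi$ tends to $\delta_0$ if $M\to-\infty$. Similarly, $h_{0,K}(t)\les e^{-3t}$ for $t>0$, so the slope of $\log h_{0,K}$ is at most $-2$ for $t\ge C$. The conditional density of $s=|\ft\phi(0)|^2$ is proportional to $e^{-s}h_{0,K}(M+1-s)$, and hence $s\to\infty$ in probability if $M\to+\infty$.

Let $\mathsf P$ be a subsequential limit of $\Law(M_K)$ on $[-\infty,\infty]$. The above shows that $\mathsf P(\{+\infty\})=0$ and that (ii) holds.
\end{proof}

The rest of the paper proves Proposition \ref{PROP:rot}. We may pass to subsequences freely. Note that \eqref{rot} is immediate if $\xi\to0$ in probability. In the other cases, we use the following criterion.

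\begin{lemma}\label{LEM:crit}
Let $v$ be a random field, spanned by a set of modes containing $I$, with density $\exp(-\sum_ke_k'|\ft v(k)|^2)F(v)$. Suppose that $e'_k-e'_0\to4\pi^2|k|^2$ for $k\in I$, and that $F(Rv)/F(v)\to1$ in probability. Suppose also that, under some coupling with $u\sim\rho^m$, we have $a(\ft v(k)-\ft u(k))\to0$ in probability for $k\in I$. Then \eqref{rot} holds.
\end{lemma}

\begin{proof}
The two integrands in \eqref{rot} are uniformly bounded and equicontinuous. So we may replace $u$ by $v$, and restrict the left-hand side to the event $F(v)\le(1+o(1))F(Rv)$. Then change variables $v\mapsto Rv$.
\end{proof}

We first dispose of the case $a\ge N^{2\eps}$. By \eqref{B2}, we then have $\|u\|_\infty\les AN^\eps/a=o(1)$ with high probability. Given such moduli $|u_x|$, the phases $\theta_x$ form a rotator model with couplings $o(1)$. The covariance estimate under Dobrushin's condition \cite{Fo} gives $\sum_y|\E e^{i(\theta_x-\theta_y)}|\les1$. The conditional mean of $|a\ft u(k)|^2$ is therefore $O(a^2\|u\|_\infty^2N^{-2})=o(1)$, and $\xi\to0$.

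If $a\le N^{2\eps}$ and $m\le1$, then again $\xi\to0$. Thus we assume from now on that
\[
a\le N^{2\eps}\qquad\text{and}\qquad m\ge1.
\]

\section{Strong coupling}\label{SEC:3}

\begin{proposition}\label{PROP:mass}
Let $\ell^2\le S\le N^{1/100}$ and $f=f_S$. If $\kk\ge S^{13}N^{-4/d}$, then, uniformly in $m$ and $k$,
\[
\rho^m_f(E)\to0,\qquad\text{where }E=\big\{\|u\|_\infty^2\le S,\ |\ft u(k)|\ge S^{-1}\big\}.
\]
\end{proposition}

\begin{proof}
We may assume $N^2S^{-2}\le m\le SV$, since otherwise $E$ does not meet the sphere. Set
\[
\kk_*=\min(\kk,1),\qquad\ld=\kk_*S^{-5},\qquad\ld'=\ld-N^{-2},\qquad m_1=m-\frac{N^2}{4S^2}.
\]
Note that $\ld\ge S^8N^{-4/d}\ge S^8N^{-2}$. Define
\[
d\Gamma=e^{-\|\nb u\|^2+\ld'\|u\|^2}\prod_xf(|u_x|^2)\,du.
\]
By Lemma \ref{LEM:ball},
\begin{align}
e^{\ld'm}\cZ_f(m;E)\les Vm^{-1}\Gamma(\wt E).
\label{S0}
\end{align}

\noindent
\textbf{Step 1: expansion into marks.}
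Partition $\Lambda$ into boxes of bounded aspect ratio and volume $\sim S^3/\kk_*$. A configuration of marks $\omega$ consists of a set $X\subset\Lambda$ and radii $r_x\in(0,S]$, $x\in X$. We write $d\omega$ for summation over $X$ and integration against $\prod_{x\in X}\pi(dr_x)$. Let $D$ be the union of the boxes that meet $X$, and let $j(\omega)$ be the number of the other boxes. Set
\[
d\Gamma_\omega=\exp\big(-\|\nb u\|^2-N^{-2}\|u\|^2+\ld\|\ind_Du\|^2\big)\prod_{x\in X}\Big(1-\frac{|u_x|^2}{r_x}\Big)_+du.
\]
On $\wt E$, we have $\ld\|\ind_{D^c}u\|^2\le\ld S|D^c|\le j/2$. Thus \eqref{Will} gives
\begin{align}
\Gamma(\wt E)\le\int e^{j/2}\Gamma_\omega(\wt E)\,d\omega,
\qquad
\int\Gamma_\omega(\|u\|^2\le m_1)\,d\omega\le\Gamma(\|u\|^2\le m_1).
\label{S1}
\end{align}

The function $(1-|y|^2/r)_+e^{|y|^2/S}$ is log-concave for $r\le S$. Hence $\Gamma_\omega$ is as in Lemma \ref{LEM:PL}, with
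\[
Q(v)=Q_0(v)+N^{-2}\|v\|^2-\ld\|\ind_Dv\|^2,\qquad Q_0(v)=\|\nb v\|^2+S^{-1}\sum_{x\in X}|v_x|^2.
\]
Since $d\ge2$, the effective resistance between two points of a box $B$ is $O(\ell)$. That is, $|v_y-v_x|^2$ is at most $C\ell$ times the Dirichlet energy of $v$ in $B$. Take $x\in X\cap B$ and sum over $y\in B$ and $B\subset D$. This gives $\|\ind_Dv\|^2\les S^4\kk_*^{-1}Q_0(v)$, and so $Q_0(v)\ge2\ld\|\ind_Dv\|^2$. Therefore
\begin{align}
Q(v)\ge\ld\|\ind_Dv\|^2\qquad\text{and}\qquad Q(v)\ge\tfrac12\|\nb v\|^2+N^{-2}\|v\|^2.
\label{S2}
\end{align}

\noindent
\textbf{Step 2: the marks are dense.}
Let $\mathbb Q$ be the probability measure proportional to $\Gamma_\omega(\|u\|^2\le m_1)d\omega$. Fix $\omega$ and $x\notin X$, and consider the normalized restriction of $\Gamma_\omega$ to $\{\|u\|^2\le m_1\}$. By \eqref{S2} and the Brascamp--Lieb variance inequality \cite{BL}, we have $\E|u_x|^2\le C\ell\le S$. The law of $u_x$ is log-concave and rotation invariant, so $|u_x|^2$ has a non-increasing density. It follows that $\E(1-|u_x|^2/r)_+\ge r/(16S)$ for $r\le S$.

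Adding a mark at $x$ can only enlarge $D$. By \eqref{Will}, the $\mathbb Q$-probability that $x$ is marked, given all the other marks, is thus at least $c\kk_*/S$. Consequently, any $n$ given boxes are all unmarked with probability at most $e^{-cnS^2}$. Hence
\begin{align}
\E_{\mathbb Q}[e^j]\le(1+e^{1-cS^2})^V\le2.
\label{S3}
\end{align}

The set $\wt E$ is covered by the four convex sets
\[
\mathcal K_\theta=\Big\{\|v\|_\infty^2\le S,\ \re(\theta\,\ft v(k))\ge\frac1{2S}\Big\},\qquad\theta\in\{\pm1,\pm i\}.
\]
Every $v\in\mathcal K_\theta$ has $\|v\|^2\ge N^2/(4S^2)$. Suppose that $j\le\ld N^2$. Then $|D^c|\les N^2S^{-2}$, so the sites of $D^c$ contribute at most $1/(4S)$ to $\ft v(k)$. Thus $\|\ind_Dv\|\ge N/(4S)$, and $Q(v)\ge\ld N^2/(16S^2)$ by \eqref{S2}. If instead $j>\ld N^2$, we use $Q\ge0$ and $e^{j/2}\le e^{j}e^{-\ld N^2/2}$. From Lemma \ref{LEM:PL}, \eqref{S1}, and \eqref{S3}, we obtain
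\begin{align}
\Gamma(\wt E)\les\exp\Big(-\frac{\ld N^2}{16S^2}\Big)\Gamma(\|u\|^2\le m_1).
\label{S4}
\end{align}

\noindent
\textbf{Step 3: storing the missing mass.}
Choose a cube $B_0$ of side $\sim\ld^{-1/2}$ and a unit vector $b$, supported in $B_0$, with $\|\nb b\|^2\le\ld'$. Then $|B_0|\les\ld^{-d/2}\le N^2S^{-8}$. Let $\cZ^\circ$ be defined as $\cZ_f$, but without the factors $f(|u_x|^2)$ for $x\in B_0$.

As a function of a single variable $y=u_x$, the Gaussian factor in $\Gamma$ is a multiple of $p(y)=\exp(-(2d-\ld')|y|^2+\re(\bar yz))$ for some $z\in\CC$. By Jensen's inequality, $p(y_0)\le e^d\int_{|y-y_0|\le1}p(y)dy$. Since $f-1$ is supported in $[0,S]$, we get, for every $t\in\R$,
\[
\int_{|y|^2\le t}f(|y|^2)p(y)\,dy\le(1+e^d\kk)\int_{|y|^2\le t+3\sqrt S}p(y)\,dy.
\]
Apply this at each site of $B_0$ in turn. Since $m_1+3\sqrt S|B_0|\le m$, we find
\[
\Gamma(\|u\|^2\le m_1)\le(1+e^d\kk)^{|B_0|}\int_0^me^{\ld'm'}\cZ^\circ(m')\,dm'.
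\]

The last integrand is non-decreasing in $m'$. To see this, write $u=u^\perp+cb$ with $u^\perp\perp b$. The remaining factors $f$ do not depend on $c$. With $T=m'-\|u^\perp\|^2$, the integral over $c\in\CC$ gives
\[
\ind_{\{T\ge0\}}\,e^{(\ld'-\|\nb b\|^2)T}\,\frac1{2\pi}\int_0^{2\pi}\cosh\big(2\sqrt T\,|\langle\nb b,\nb u^\perp\rangle|\cos\theta\big)d\theta,
\]
which is non-decreasing in $T$. Since $\cZ^\circ\le\cZ_f$, we conclude from \eqref{S0} and \eqref{S4} that
\[
\rho^m_f(E)\les V\exp\Big(|B_0|\log(1+e^d\kk)-\frac{\ld N^2}{16S^2}\Big).
\]
If $\kk\le1$, the first term in the exponent is $O(\ld N^2S^{-3})$. If $1\le\kk\le\exp(N^{3/2})$, it is $O(S^8N^{3/2})$, while $\ld N^2S^{-2}=N^2S^{-7}$. In both cases the second term dominates. Since $\ld N^2S^{-2}\ge S^6$, the right-hand side tends to zero.

\smallskip
\noindent
\textbf{Step 4: the case $\kk>\exp(N^{3/2})$.}
Let $s_1=m/(2V)$ and define $\Theta$ by $\int_0^{s_1}f=s_1e^\Theta$. Since $f$ is non-increasing, we have $\Theta\ge\log(\kk/S)\ges N^{3/2}$ and $W_S(s_1)\le\Theta$. By convexity, $W_S(s)\le\Theta-\Theta(s-s_1)/S$ on $[s_1,S]$. Thus
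\[
\int_0^Sf(s)e^{\Theta(s-s_1)/S}ds\le2Se^\Theta.
\]
On $\wt E$, we have $\sum_x(|u_x|^2-s_1)\ge m/3$. Lemma \ref{LEM:ball} with $\mu=0$ then gives
\[
\cZ_f(m;E)\les Ve^{-\Theta m/(3S)}(2Se^\Theta)^V.
\]
On the other hand, by imposing $|u_x|^2\le s_1$ at all sites but one, we get $\cZ_f(m)\ge e^{-4dm}(s_1e^\Theta)^{V-1}$. The ratio is at most $\exp(\Theta-\Theta m/(3S)+CSV)$. This tends to zero because $m\ge N^2S^{-2}$ and $V\le N^3$.
\end{proof}

\section{Weak coupling: smoothing the interaction}\label{SEC:4}

In this section, $\ell^2\le S\le N^{5\eps}$ and $1\le m\le SV$. The function $f$ is either $f_S$ or $1$, with $\kk=0$ in the second case. Let $\g$ be the Gaussian measure with covariance $(\mu-\Delta)^{-1}$, where $\mu>0$ is determined by $\E_\g\|u\|^2=m$. By \eqref{LC}, the density of $\|u\|^2$ at $m$ is at least $N^{-C}$. Since $f\ge1$, Lemma \ref{LEM:ball} gives
\begin{align}
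\rho^m_f(E)\le N^C\,\E_\g\Big[\ind_{\wt E}\prod_xf(|u_x|^2)\Big].
\label{W0}
\end{align}

\begin{lemma}\label{LEM:mu}
We have $\rho^m_f(|\ft u(k)|\ge S^{-1})\le N^C\exp\big((2d+\mu)\kk V-\frac14\mu N^2S^{-2}\big)$.
\end{lemma}

\begin{proof}
Expand the product in \eqref{W0} by \eqref{Will}. Apply Lemma \ref{LEM:PL}, with $m=\infty$ and $Q\ge\mu\|\cdot\|^2$, to the four half-spaces $\re(\theta\ft v(k))\ge1/(2S)$. It remains to bound $\E_\g\prod_xf$. The conditional density of $u_x$ under $\g$, given the other sites, is at most $2d+\mu$. Removing the factors one at a time gives $\E_\g\prod_xf\le(1+(2d+\mu)\kk)^V$.
\end{proof}

Assume now that $\mu\le1$ and $\kk\le N^{-1}$. The function $f$ may be very singular near $0$, so we integrate out an independent noise at each site. With $\tau=(J+\mu)^{-1}$ and $\vartheta=J\tau$, we have $(\mu-\Delta)^{-1}=\sum_{n\ge0}\tau(\vartheta P)^n$. Accordingly, under $\g$ we write
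\[
u=\zeta_0+\psi,\qquad\psi=\sum_{n\ge1}\zeta_n,
\]
where the $\zeta_n$ are independent Gaussian fields with covariance $\tau(\vartheta P)^n$. Then
\begin{align}
\text{given $u$, the field $\psi$ is Gaussian with mean $\vartheta Pu$ and covariance at most $\tau$.}
\label{cond}
\end{align}
We use this conditional law to extend any law of $u$ to a law of $(u,\psi)$. Under $\rho^m_f$, the density of $\psi$ with respect to $\g$ is then proportional to
\[
H_f(\psi)=\E_{\zeta_0}\Big[\prod_xf(|\psi_x+\zeta_{0,x}|^2)\,\delta(\|\psi+\zeta_0\|^2-m)\Big].
\]

For $|t|\le1$ and $y\in\CC$, let $g_{t,y}$ be the Gaussian density on $\CC$ with mean $y/(1+t\tau)$ and variance $\tau/(1+t\tau)$. Set
\begin{align*}
w_t(y)&=\log\int f(|z|^2)g_{t,y}(z)\,dz,\\
\Phi(t,\psi)&=tm-V\log(1+t\tau)-\frac{t\|\psi\|^2}{1+t\tau}+\sum_xw_t(\psi_x).
\end{align*}
The function $w_t$ is radial. Since $f-1$ has integral $\kk$ and is supported in $[0,S]$,
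\begin{align}
|D_y^jw_t|\les\kk\quad(0\le j\le4),\qquad|\partial_tw_t|+|\partial_t^2w_t|\lea\kk.
\label{W1}
\end{align}
Finally, set $\dv=\|\psi\|^2+\tau V-m=\|\psi\|^2-\E_\g\|\psi\|^2$.

\begin{lemma}\label{LEM:LCLT}
We have $H_f(\psi)\les\exp(\sum_xw_0(\psi_x))$ for every $\psi$. If $\|\psi\|_\infty\lea1$, the following statements hold.
\begin{itemize}
\item[(i)] $\log H_f(\psi)\le\sum_xw_0(\psi_x)+C+N^{C\eps}\kk^2V-N^{-C\eps}\dv^2/V$.
\item[(ii)] If $|\dv|\le VN^{-1/2}$, then $\Phi(\cdot,\psi)$ attains its minimum at some $|t_*|\lea|\dv|/V+\kk$, and
\[
H_f(\psi)=\big(1+O(N^{-1/4})\big)\frac{\exp\Phi(t_*,\psi)}{\sqrt{2\pi(\tau^2V+2\tau\|\psi\|^2)}}.
\]
\item[(iii)] If $|\dv|\le VN^{-1/2}$ and $\|\psi\|_\infty^2\le S/16$, then $\rho^m_f(\|u\|_\infty^2>S/2\mid\psi)\le N^Ce^{-cS}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the $u_x$ be independent with densities $e^{-w_t(\psi_x)}f(|z|^2)g_{t,\psi_x}(z)$, and let $q_t$ be the density of $\|u\|^2$. Then $H_f(\psi)=e^{\Phi(t,\psi)}q_t(m)$. The mean and variance of $\|u\|^2$ are $m-\partial_t\Phi$ and $\partial_t^2\Phi$.

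Write $f=1+(f-1)$. This makes the law of each $u_x$ a mixture of a Gaussian part and an exceptional part of weight $O(\kk)$. The density of $|u_x|^2$ is bounded in the Gaussian part. In the exceptional part, including its weight, it is at most $C(f(s)-1)\le C\kk/s$.

Expand $q_t$ accordingly. A term with at least one Gaussian site has a density bounded by $C$ times its weight. In the term with no Gaussian site, some $|u_x|^2$ must be at least $m/V$, so this term contributes at most $V^2(C\kk)^V$ to $q_t(m)$. Thus $q_t(m)\les1$, and the terms with more than $V/2$ exceptional sites have total weight, and total contribution to $q_t(m)$, at most $e^{-V}$. Taking $t=0$ proves the first claim.

Now let $\|\psi\|_\infty\lea1$. By \eqref{W1},
\[
|\partial_t\Phi(0,\psi)+\dv|\lea\kk V,\qquad V\les\partial_t^2\Phi\lea V.
\]
Choosing $t=N^{-C\eps}\dv/V$ gives (i). These bounds also give the estimate of $t_*$ in (ii).

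At $t=t_*$, the mean of $\|u\|^2$ is $m$, and its variance is $(1+O(N^{-1/4}))(\tau^2V+2\tau\|\psi\|^2)$. A term with at least $V/2$ Gaussian sites has a characteristic function bounded by $(1+c\eta^2)^{-V/4}$ at $\eta\in\R$. The sum of these terms therefore has derivative $O(V^{-1})$. By the Berry--Esseen theorem, the distribution function of $\|u\|^2$ is within $N^{C\eps}V^{-1/2}$ of the Gaussian one. Averaging over $[m,m+V^{1/4}]$ shows that $q_{t_*}(m)$ is within $N^{C\eps}V^{-3/4}$ of the Gaussian density. This proves (ii).

The conditional law of $u$ given $\psi$ is the above product law, conditioned on $\|u\|^2=m$. Under the product law with $t=t_*$, the event $|u_x|^2>S/2$ has probability at most $e^{-cS}$, because $f$ is non-increasing. In the terms with at least $V/2$ Gaussian sites, the mass of the sites other than $x$ has a bounded density. Since $q_{t_*}(m)\ge N^{-C}$, we obtain (iii).
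\end{proof}

\section{Three-dimensional case}

Let $d=3$, $S=N^{5\eps}$, and $f=f_S$. By \eqref{B2} and Lemma \ref{LEM:trunc}, we have $m\le SV$, and we may replace $\rho^m$ by $\rho^m_f$. Note that $a/S\to0$. By Proposition \ref{PROP:mass} and Lemma \ref{LEM:mu}, we have $\xi\to0$ unless
\begin{align}
\kk\le S^{13}N^{-4/3}\qquad\text{and}\qquad\mu\le N^{-1/4}.
\label{T0}
\end{align}
We therefore assume \eqref{T0}. For an integer $1\le T\le N^2$, set
\[
\Omega_T=\big\{\|P^n\psi\|_\infty\le S(1+n)^{-1/4}\text{ for }0\le n\le T\big\}.
\]
By \eqref{B2} and \eqref{cond}, we have $\rho^m_f(\Omega_{N^2})\to1$.

\subsection{A martingale estimate}

\begin{lemma}\label{LEM:mart}
Let $w:\CC\to\R$ be radial with $|D^jw|\les\kk$ for $0\le j\le4$. Given $T$, there are constants $c_0,c_1=O(\kk)$ such that $X(\psi)=\sum_x(w(\psi_x)-c_0-c_1|\psi_x|^2)$ satisfies, for all $\eta\ge0$,
\begin{align}
\g\big(\Omega_T\cap\{|X(\psi)|>N^{C\eps}\kk(V/T+\eta\sqrt V)\}\big)\les e^{-\eta^2}.
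\label{M1}
\end{align}
If $T=N^2$ and $h$ is a deterministic field with $\|h\|_\infty\lea N^{-1/2}$, then also
\begin{align}
\g\big(\Omega_T\cap\{|X(\psi+h)-X(\psi)|>N^{C\eps}\kk N(1+\eta)\}\big)\les e^{-\eta^2}.
\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Set $\psi^{(n)}=\sum_{j\ge n}\zeta_j$. Realize each $\zeta_j$ as the increment of a Brownian motion over a unit interval. This extends $\psi^{(s)}$ to $s\in[1,T]$ as a continuous martingale in decreasing $s$, with covariance rate at most $\tau$ and with $\psi^{(1)}=\psi$. Let $v_s$ be the pointwise variance of $\psi-\psi^{(s)}$. Since $P^n(0,0)\les n^{-3/2}$ for $1\le n\le N^2$, we have $v_T-v_s\les s^{-1/2}$.

Let $r_s$ be the convolution of $w-c_0-c_1|\cdot|^2$ with the Gaussian of variance $v_s$. Choose $c_0$ and $c_1$ such that $r_T(0)=0$ and $D^2r_T(0)=0$. The functions $r_s$ are radial, and $|D^4r_s|\les\kk$. By the heat equation, $|D^2r_s(0)|\les\kk s^{-1/2}$. Hence
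\[
|r_T(y)|\les\kk|y|^4,\qquad|D^jr_s(y)|\les\kk(|y|+s^{-1/4})^{4-j}\quad(j=1,2).
\]
The process $X_s=\sum_xr_s(\psi^{(s)}_x)$ is a martingale in decreasing $s$, and $X_1=X(\psi)$. Its quadratic variation is at most $C\int_1^T\sum_x|Dr_s(\psi^{(s)}_x)|^2ds$.

Condition on $\psi\in\Omega_T$. Then $\psi^{(s)}$ is Gaussian, and its mean is a convex combination of $(\vartheta P)^{n-1}\psi$ and $(\vartheta P)^n\psi$, where $n=\lfloor s\rfloor$. In each mode, its conditional variance is at most the smaller of the variances of $\psi^{(s)}$ and $\psi-\psi^{(s)}$. We use the first bound for $k\ne0$ and the second for $k=0$. This gives a pointwise conditional variance $O(s^{-1/2}+s/V)=O(s^{-1/2})$. Thus $\E[|\psi^{(s)}_x|^j\mid\psi]\lea s^{-j/4}$ for $j\le6$.

By Markov's inequality, with conditional probability at least $\frac12$, we have $|X_T|\lea\kk V/T$ and the quadratic variation is $\lea\kk^2V\int_1^Ts^{-3/2}ds\les\kk^2V$. Now \eqref{M1} follows from the exponential inequality for continuous martingales.

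For \eqref{M2}, apply the same argument to $\sum_x(r_s(\psi^{(s)}_x+h_x)-r_s(\psi^{(s)}_x))$. Its value at $s=T$ is $\lea\kk VN^{-1/2}T^{-3/4}=\kk N$, and its quadratic variation is $\lea\kk^2VN^{-1}\int_1^Ts^{-1}ds\lea\kk^2N^2$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:rot} for $d=3$}

Set
\[
L=\max\big(1,(\mu N^2)^{-1}\big),\qquad T=\lceil N^2/L^2\rceil,\qquad\Xi=N^{1/3}+N^{-1/3}L^2.
\]
The parameter $L$ measures the mass of the zero mode under $\g$. Since $\mu^{-1}\le m\le SV$, we have $L\le SN$. By \eqref{T0}, we have $\kk^2V+\kk V/T\lea\Xi$.

\smallskip
\noindent
\textbf{Step 1: comparison with $\g$.}
Apply Lemma \ref{LEM:mart} to $w_0$. Then $\sum_xw_0(\psi_x)=c_*+c_1\dv+X(\psi)$ for a constant $c_*$.

For $n\le T$, the pointwise variance of $P^n\psi$ is $O((1+n)^{-1/2}+L/N)=O(S(1+n)^{-1/2})$. Hence $\g(\Omega_T^c)\le N^Ce^{-cS}$. By \eqref{LC} and \eqref{M1}, the event
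\[
\Omega_T\cap\{|\dv|\le\sqrt V\}\cap\{|X|\le N^{C\eps}\Xi\}
\]
has $\g$-probability at least $N^{-C}$. Applying Lemma \ref{LEM:LCLT}\,(ii) on this event, we get $\E_\g H_f\ge\exp(c_*-N^{C\eps}\Xi)$.

By \eqref{M1}, we also have $\E_\g[\ind_{\Omega_T}e^{2X}]\le\exp(N^{C\eps}\Xi)$. We now use Lemma \ref{LEM:LCLT}\,(i), absorb $c_1\dv$ by Young's inequality, and apply the Cauchy--Schwarz inequality. For every event $E\subset\Omega_T$ that depends only on $\psi$, this yields
\begin{align}
\rho^m_f(E)\le\exp(N^{C\eps}\Xi)\Big(\E_\g\big[\ind_E\exp(-N^{-C\eps}\dv^2/V)\big]\Big)^{1/2}.
\label{T1}
\end{align}

\noindent
\textbf{Step 2: we have $L\le N^{1/5}$.}
Suppose not, and set $K=L/S^3$. On $\Omega_{N^2}$, taking $n=\lfloor N^2/K^2\rfloor$, we have
\[
N^{-2}\|\Pi_K\psi\|^2\les N^{-2}\|P^n\psi\|^2\les S^2K=o(L).
\]
The $\g$-mean of the left-hand side is at least $L-1$. Thus either $|\dv|\ge LN^2/4$, or $\sum_{|k|_\infty>K}|\ft\psi(k)|^2$ exceeds its mean by $L/4$.

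By the exponential Chebyshev inequality with parameter $cK^2$, the second event has $\g$-probability at most $\exp(CK-cK^2L)$. Since $L\le SN$, \eqref{T1} gives
\[
\rho^m_f(\Omega_{N^2})\les\exp(N^{C\eps}\Xi-N^{-C\eps}L^3)\to0.
\]
This is a contradiction. Hence $L\le N^{1/5}$ and $\Xi\les N^{1/3}$.

\smallskip
\noindent
\textbf{Step 3: rotation.}
By \eqref{T1}, we have $|\dv|\le N^2$ with high probability. Moreover, any subset of $\Omega_{N^2}$ of $\g$-probability at most $\exp(-cN^{1/2})$ is negligible under $\rho^m_f$.

On $\Omega_{N^2}$, the field $h=R\psi-\psi$ lies in the span of the modes in $I$ and satisfies $\|h\|_\infty\lea N^{-1/2}$. The set of pairs $(t,h)$, with $|t|\le1$ and $h$ of this form, has an $N^{-10}$-net of polynomial size. Apply \eqref{M2} with $w=w_t$ and $\eta=N^{1/4}$ at each point of the net, and use \eqref{W1} to pass to all $(t,h)$. Since $\|R\psi\|=\|\psi\|$, we conclude that, with high probability,
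\[
\sup_{|t|\le1}|\Phi(t,R\psi)-\Phi(t,\psi)|\lea\kk N^{5/4}+N^{-1}\lea N^{-1/12}.
\]
By Lemma \ref{LEM:LCLT}\,(ii), we have $H_f(R\psi)/H_f(\psi)\to1$ in probability.

We apply Lemma \ref{LEM:crit} with $v=\psi$. Here $1/e'_k=(e_k+\mu N^2)^{-1}-\tau N^{-2}$. Since $\mu\to0$, we have $e'_k-e'_0\to4\pi^2|k|^2$. By \eqref{cond} and $1-\vartheta P=\tau(\mu-\Delta)$, we also have $a(\ft\psi(k)-\ft u(k))\to0$ in probability. This proves \eqref{rot}. \qed

\section{Two-dimensional case}

Let $d=2$. Then $V=N^2$, and $\phi_N$ interpolates $u$. We write $\int$ for the average over $\Lambda$ and $\|v\|_2^2=\int|v|^2$.

Let $S_0=\max(a^2,\ell^3)$. Let $S$ be the smallest number of the form $2^jS_0$, $j\ge0$, such that
\begin{align}
\rho^m(\cB\cap\{\|u\|_\infty^2>S\})\le S^{-1}.
\label{U0}
\end{align}
By \eqref{B2}, we have $S\le N^{5\eps}$. Set $f=f_S$ and $\bar\mu=\mu N^2$. By Lemma \ref{LEM:trunc}, $\rho^m-\rho^m_f\to0$ in total variation. Since $a/S\to0$, Proposition \ref{PROP:mass} and Lemma \ref{LEM:mu} allow us to assume that
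\[
\kk V\le S^{13}\qquad\text{and}\qquad\bar\mu\le S^{16}.
\]
Set $L=\lceil S^{200}\rceil$ and $y=\Pi_Lu$. Note that $L\lea1$ and $\kk V+\bar\mu\le L^{1/10}$.

\subsection{Reduction to the low modes}

Let $\s\sim\ell$ be the pointwise variance of $\zeta_0+(1-\Pi_L)\psi$ under $\g$. With a standard complex Gaussian variable $\mathsf g$, define
\[
U(s)=V\big(\E f(|\sqrt s+\sqrt\s\,\mathsf g|^2)-1\big),\qquad\cU(v)=\int U(|v|^2).
\]
Then $\cU\ge0$. Both $\cU$ and its Lipschitz constant for the supremum norm are $O(\kk V)$. Let $\rho^*$ be the probability measure proportional to $e^{\cU(y)}\rho^m_1$.

\begin{lemma}\label{LEM:couple}
There is a coupling of $\rho^m_f$ and $\rho^*$ such that, outside an event of probability $O(L^{-1/4})$, the two copies of $\psi$ coincide, $|\dv|\le N^{3/2}$, and the two copies of $y$ differ by at most $2N^{-1/2}$ in the supremum norm.
\end{lemma}

\begin{proof}
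Under $\g$, the conditional mean of $\sum_xw_0(\psi_x)$ given $\Pi_L\psi$ is $\cU(\Pi_L\psi)+O(\kk^2V)$. The covariance of $(1-\Pi_L)\psi$ is $O(N^2/L^2)$. So the Lipschitz constant of this sum, for the Cameron--Martin norm of the high modes, is $O(\kk V/L)$. By Gaussian concentration,
\begin{align}
\Big|\sum_xw_0(\psi_x)-\cU(\Pi_L\psi)\Big|\le L^{-1/4}\qquad\text{and}\qquad\|\psi\|_\infty\le L
\label{U1}
\end{align}
outside an event of $\g$-probability $e^{-L}$.

We have $\E_\g H_f\ge\E_\g H_1\ge N^{-C}$. By the upper bounds in Lemma \ref{LEM:LCLT}, both \eqref{U1} and $|\dv|\le N^{3/2}$ hold outside an event of probability $e^{-L/2}$, under $\rho^m_f$ and under $\rho^m_1$. When they hold, Lemma \ref{LEM:LCLT}\,(ii) and \eqref{W1} give
\[
H_f(\psi)/H_1(\psi)=(1+O(L^{-1/4}))\,e^{\cU(\Pi_L\psi)}.
\]
Finally, by \eqref{cond}, we have $\|\Pi_L\psi-y\|_\infty\le N^{-1/2}$ with conditional probability at least $1-e^{-L}$, given any $u$ of mass $m$. Since $0\le\cU\les L^{1/10}$, the laws of $\psi$ under $\rho^m_f$ and $\rho^*$ are within $O(L^{-1/4})$ in total variation. The lemma follows.
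\end{proof}

Set
\[
\s_K=\sum_{|k|_\infty\le K}(e_k+\bar\mu)^{-1},\qquad\Omega=\big\{\big|\|y\|_2^2-\s_L\big|\le L^{-1/4}\big\}.
\]
On the sphere $\|u\|^2=m$, the event $\Omega$ says that $\|u-y\|_2^2$ is within $L^{-1/4}$ of its $\g$-mean. By \eqref{W0} and Bernstein's inequality for sums of exponential variables,
\begin{align}
\rho^m_1(\Omega^c)\le e^{-L},\qquad\rho^*(\Omega^c)\le e^{-L/2}.
\label{U2}
\end{align}

\begin{lemma}
We have $S=\ell^3$.
\end{lemma}

\begin{proof}
Under $\rho^*$, condition on $y\in\Omega$. Then $u-y$ is the free field on the modes $|k|_\infty>L$, conditioned on its mass. This mass is the Gaussian mean when $\bar\mu$ is replaced by a suitable $\bar\mu'=O(L^{7/4})$. The corresponding Gaussian field has pointwise variance $O(\ell)$. By Lemma \ref{LEM:ball} and \eqref{LC}, we have $\|u-y\|_\infty\le\sqrt S/8$ outside an event of probability $N^Ce^{-cS/\ell}$.

Now use the coupling of Lemma \ref{LEM:couple}. If the $\rho^m_f$-sample lies in $\cB$, then \eqref{B1} shows that both copies of $y$ are $O(AL^{2\eps})=o(\sqrt S)$. Applying \eqref{cond} to the $\rho^*$-sample gives $\|\psi\|_\infty\le\sqrt S/4$, up to a further probability $N^Ce^{-cS}$. By Lemma \ref{LEM:LCLT}\,(iii) and $S\ge\ell^3$,
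\[
\rho^m_f(\cB\cap\{\|u\|_\infty^2>S/2\})\le CL^{-1/4}+N^Ce^{-cS/\ell}\le S^{-1}.
\]
By Lemma \ref{LEM:trunc} and \eqref{U0}, it follows that \eqref{U0} also holds with $S/2$ in place of $S$. By minimality, $S=S_0$.

Next, by \eqref{B1} and the coupling, we have with high probability under $\rho^*$ that
\begin{align}
\|\Pi_Ky\|_\infty\le CAK^{2\eps}/a\qquad\text{for }1\le K\le L.
\label{U3}
\end{align}
Since $\s_L\ges\log L$, \eqref{U2} and \eqref{U3} imply $a\les AL^{2\eps}$. This is impossible if $S=a^2$. Hence $S=\ell^3$.
\end{proof}

Thus $\log L\sim\log\log N$. Let $\cB'$ be the event \eqref{U3}, and set $Y=\ell^{1/1000}$. For small $\eps$, we have $\|y\|_\infty\le Y/2$ on $\cB'$. By \eqref{U2} and \eqref{U3}, we also have $a\le Y$ and $\s_L\le Y^2$.

The density of $y$ under $\rho^m_1$, with respect to $\g$, is the ratio of the density of $\|u-y\|_2^2$ at $m/V-\|y\|_2^2$ to the density of $\|u\|_2^2$ at its mean. By \eqref{LC} and $\bar\mu^{-1}\le\s_L$,
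\begin{align}
\Law_{\rho^m_1}(y)\les L^2\Law_\g(y).
\label{U4}
\end{align}

\subsection{The effective coupling constant}

The variable $|\sqrt s+\sqrt\s\,\mathsf g|^2/\s$ has a gamma distribution whose shape is $1$ plus a Poisson variable of mean $s/\s$. Using \eqref{Will} and differentiating twice, we get
\[
U''(s)=\frac V{\s^3}\int e^{-(r+s)/\s}\sum_{j\ge0}\frac{(rs/\s^2)^j}{j!\,(j+2)!}\,r\,\pi(dr)\ge0.
\]
Let $s\le\s^{1/2}$. For $r\le\s^{5/4}$, the integrand is $1+O(\s^{-1/4})$ times its value at $s=0$. The range $r>\s^{5/4}$ contributes $O(\kk Ve^{-\s^{1/4}/2})$, and $\kk V\le\ell^{39}$. With $g=U''(0)$, we obtain
\begin{align}
U''(s)=g\,(1+O(\s^{-1/4}))+O(\s^{-10}),\qquad0\le s\le\s^{1/2}.
\label{U5}
\end{align}

Let $\wt U(s)=U(s)-U(0)-U'(0)s$. This function is non-negative, non-decreasing, and convex. Since $|U'(0)|\les\kk V\le L^{1/10}$, the term $U'(0)\|y\|_2^2$ is constant on $\Omega$ up to $o(1)$. Therefore $\rho^*$ is within $o(1)$ in total variation of
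\[
d\rho^\sharp=Z_\sharp^{-1}\ind_\Omega\exp\Big(\int\wt U(|y|^2)\Big)d\rho^m_1.
\]
In particular, $\rho^\sharp(\cB')\to1$. By \eqref{U5} and \eqref{U2},
\begin{align}
\int\wt U(|y|^2)\le gY^4+1\ \text{ on }\cB',\qquad\tfrac12\le Z_\sharp\les\exp(gY^4).
\label{U6}
\end{align}

\begin{lemma}\label{LEM:g}
Let $L_1=\lfloor\ell^{1/10}\rfloor$ and $\delta=\s_{L_1}+1$. Then
$g\les\delta^{-1}(1+\bar\mu L_1^{-2})+\delta^{-2}\log L$.
\end{lemma}

\begin{proof}
Let $b$ be the Dirichlet kernel of $\Pi_{L_1}$, normalized by $\|b\|_2=1$. Consider the event
\[
E=\{\|\Pi_{L_1}u-\sqrt\delta\,b\|_2\le L^{-1}\}.
\]
Let $F$ be the Fej\'er kernel of degree $L_1$. On $E$, we have $|y*F|^2\ges\delta L_1^2$ on a proportion $\ges L_1^{-2}$ of the sites. Note that $\delta L_1^2=o(\s^{1/2})$. By Jensen's inequality and \eqref{U5},
\begin{align}
\int\wt U(|y|^2)\ge\int\wt U(|y*F|^2)\ge cg\delta^2L_1^2-1\qquad\text{on }E.
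\label{U7}
\end{align}

Next we bound $\rho^m_1(E)$ from below. The set $E$ is a ball in $O(L_1^2)$ dimensions, and $\bar\mu\ge Y^{-2}$. So
\[
\g(E)\ge\exp\big(-C(L_1^2+\bar\mu)\delta-CL_1^2\log L\big).
\]
On $E$, the mass constraint forces $\|(1-\Pi_{L_1})u\|_2^2$ to take a value $t$ that lies $1+o(1)$ below its mean. Let $h_{\bar\mu}$ be the density of this variable under $\g$. The value $t$ is the mean of $h_{\bar\mu'}$ for some $\bar\mu\le\bar\mu'\les\bar\mu+L_1^2$. By exponential tilting and \eqref{LC},
\[
h_{\bar\mu}(t)\ge e^{-2(\bar\mu'-\bar\mu)}h_{\bar\mu'}(t)\ges\exp(-C(\bar\mu+L_1^2)).
\]
Again by \eqref{LC}, the density of $\|u\|_2^2$ is at most $\bar\mu\le L$. Together with \eqref{U2}, these bounds give
\[
\rho^m_1(E\cap\Omega)\ge\exp\big(-C(L_1^2+\bar\mu)\delta-CL_1^2\log L\big).
\]
Comparing this and \eqref{U7} with \eqref{U6}, we get
\[
cg\delta^2L_1^2\le gY^4+C(L_1^2+\bar\mu)\delta+CL_1^2\log L.
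\]
Since $Y^4=o(L_1^2)$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:rot} for $d=2$}

\noindent
\textbf{Case 1: $\bar\mu\ge L_1$.}
Lemma \ref{LEM:g} gives $g\les\bar\mu L_1^{-1}\log L$. By \eqref{U4} and \eqref{U6}, for $k\in I$,
\[
\rho^\sharp\big(\cB'\cap\{|\ft u(k)|\ge L_1^{-1/4}\}\big)\les L^2\exp\big(gY^4-\bar\mu L_1^{-1/2}\big)\to0.
\]
Since $aL_1^{-1/4}\to0$, we have $\xi\to0$ in probability under $\rho^\sharp$. By Lemma \ref{LEM:couple}, the same is true under $\rho^m$.

\smallskip
\noindent
\textbf{Case 2: $\bar\mu<L_1$.}
In this case $\delta\ges\log L_1\sim\log L$. Hence Lemma \ref{LEM:g} gives
\begin{align}
g\les1/\log L.
\label{U8}
\end{align}
By \eqref{U5}, we have $\int\wt U(|y|^2)=\frac g2\int|y|^4+o(1)$ whenever $\|y\|_\infty\le Y$. Let $v_K=\s_K-\bar\mu^{-1}\les\log(2K)$ be the variance of the non-zero modes, and set
\[
X_K(y)=\int\big(|\Pi_Ky|^4-4v_K|\Pi_Ky|^2+2v_K^2\big),\qquad X=X_L.
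\]
On $\Omega$, we have $\int|y|^4=X+4v_L\s_L-2v_L^2+o(1)$. By Jensen's inequality and \eqref{U5}, $Z_\sharp\ges\exp(\frac g2\s_L^2)$. Moreover, $4v_L\s_L-2v_L^2-\s_L^2\le2v_L^2$, and $gv_L^2\les\log L$. Together with \eqref{U4}, this yields
\begin{align}
\ind_{\cB'}\Law_{\rho^\sharp}(y)\le L^Ce^{gX/2}\Law_\g(y).
\label{U9}
\end{align}

We now use Nelson's estimate; see \cite[Chapter V]{Simon}. Condition on the zero mode, which is $O(A)$ on $\cB'$. The other modes have variances $O(|k|^{-2})$ under $\g$. Thus $X-X_K$ is a Gaussian polynomial of degree four with $L^2$-norm $O(A^3K^{-1/2})$.

Let $t\ge t_0:=\sqrt{\log L}$ and $K=\min(L,\lceil t^{20}\rceil)$. On $\cB'$, we have $|X_K|\les A^4K^{8\eps}$, so that $|X_K|\le t/2$. By hypercontractivity,
\begin{align}
\g(\cB'\cap\{|X(y)|>t\})\les e^{-ct^5}.
\label{U10}
\end{align}
The map $R$ sends $\cB'$ into an event of the form \eqref{U3} with a larger constant. On $\cB'$, it changes the density of $\g$ by a factor of at most $e^{CA^2}\le L$. So \eqref{U10} also holds for $X(Ry)$, with an additional factor $L$.

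Since $t_0^5/\log L\to\infty$, \eqref{U9} and \eqref{U10} show that $|X(y)|\le t_0$ with high probability under $\rho^\sharp$. On this event $e^{gX/2}\les1$, so the same argument gives $|X(Ry)|\le t_0$ with high probability. As $\|Ry\|_2=\|y\|_2$, we conclude from \eqref{U8} that
\[
\int\wt U(|Ry|^2)-\int\wt U(|y|^2)=\frac g2\big(X(Ry)-X(y)\big)+o(1)=o(1)
\]
with high probability.

Under $\rho^\sharp$, the density of $y$ is $\exp(-\sum_ke_k|\ft y(k)|^2+\int\wt U(|y|^2))$ times a function of $\|y\|_2$. Hence Lemma \ref{LEM:crit} with $v=y$, together with Lemma \ref{LEM:couple}, gives \eqref{rot}. This completes the proofs of Proposition \ref{PROP:rot} and Theorem \ref{THM}. \qed

\begin{proof}[Proof of Corollary \ref{COR}]
The model is \eqref{Gibbs}, with $\phi=a_N\phi_N$ and $a_N=z_N^{-1/2}$, where $G_N(s)$ is $\ld_Na_N^4N^{d-4}s^2$ plus a linear function. So the first claim follows from Theorem \ref{THM}.

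Let $d=3$ and $\ld_N\ge N^{-1/4}$. With $S=N^{5\eps}$, we have $\kk\ge\int W_S\ge N^{-5/4}$, and \eqref{T0} fails. As shown above, $\xi\to0$ in probability for every sequence of masses with $\rho^m(\cB)\to1$. Hence the limit is zero.
\end{proof}

\end{document}
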